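# Probability law of the displacement of a mirror in vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean square displacement of a free mirror scattering vacuum fields is known to grow as the logarithm of time. We obtain the whole probability law of this displacement, for a heavy and partially transmitting mirror in two-dimensional spacetime. The law does not spread. It converges to a limit, which is the same for all mirrors reflecting at zero frequency and is given exactly by the Loewner energy of an elementary map. The logarithm comes from rare recoils, whose probability is computed uniformly in time. The usual Langevin solution has the same variance, but it does spread.

## Introduction

A mirror in vacuum is shaken by the fluctuations of radiation pressure [1,2]. Jaekel and Reynaud [1] deduced the two-point functions of its position $q$ from its mechanical admittance. For a free mirror of mass $m$, they found at long times

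$$\big\langle (q(t)-q(0))^2\big\rangle\simeq\frac{\Gamma_0}{3\pi^2}\Big(\frac{\hbar}{mc}\Big)^2\ln(\omega_C t) \tag{1}$$

where $\omega_C$ is the reflection cutoff and $\Gamma_0$ the reflectivity at zero frequency. This behaviour has been recovered in later work [3,4] and interpreted as a slow diffusion.

The force is quadratic in the fields, so the displacement is not Gaussian and (1) does not say how far the mirror typically moves. The closest earlier study is that of Maghrebi, Krüger and Kardar [5]. They computed the leading long-time behaviour of all cumulants, found a growth as $t^{n-2}$ for orders $n>2$, and inferred a power-law distribution. Such asymptotics do not determine the centre of the distribution, where almost all the probability lies. For instance, they are unchanged when one adds an independent Gaussian variable of variance $\sqrt{\ln t}$.

Exact distributions are known for smooth averages of a conformal stress tensor [6–8], and Fewster and Hollands [7] have related them to conformal welding. These results do not cover our problem, since frequency-dependent reflection breaks conformal invariance.

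The present paper determines the whole law. Let $X_t$ be the displacement in units of the Compton wavelength $\hbar/mc$, at zero total momentum and at leading order in $\hbar\omega_C/mc^2$. We shall prove that $X_t$ converges in distribution when $t\to\infty$. For every mirror with $\Gamma_0=1$, the limit is

$$\lim_{t\to\infty}\big\langle e^{i\lambda X_t}\big\rangle=\exp\Big(-\frac{1}{24}I^L(h_{2|\lambda|})\Big) \tag{2a}$$

Here $I^L$ is the Loewner energy, recalled below, and $h_\sigma$ is the odd homeomorphism of the line defined by

$$h_\sigma(w)=\begin{cases}e^{\sigma}w & 0\le w\le e^{-\sigma}\\ 1+\sigma+\ln w & e^{-\sigma}\le w\le 1\\ w+\sigma & 1\le w\end{cases} \tag{2b}$$

We shall also prove, with an explicit function $\Theta$ and uniformly in $t$, that

$$\mathrm{Prob}(|X_t|>x)=\frac{\Theta(x/t)+o(1)}{x^2}\quad (x\to\infty),\qquad \Theta(0)=\frac{\Gamma_0}{6\pi^2} \tag{3}$$

The existence of a power-law tail is the prediction of [5]. Equation (3) establishes it for partially transmitting mirrors, together with its dependence on the scattering amplitudes. To our knowledge, the convergence of the whole law and its limit (2) are new.

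We first deduce the displacement from momentum conservation and write its characteristic function as a determinant. We then show that high frequencies average out, which leads to (2) and (3). Finally, we compare with the Langevin solution. Operator estimates are collected in Appendices A and B. The corrections due to a finite mass are bounded in Appendix C, for smooth mirrors and over a range of times which grows with the mass.

## Radiation pressure and field momentum

We set $\hbar=c=1$ and take the cutoff as the unit of frequency. The sign $\lesssim$ denotes an inequality up to a constant independent of $t$ and $m$. The Hilbert–Schmidt norm is written $\|\cdot\|_2$ for operators and $|\cdot|$ for finite matrices.

The incoming scalar field has two components, propagating to the right and to the left. They form a column $\varphi(v)$, where $v$ is the time of arrival on the mirror:

$$\varphi'(v)=\int d\omega\,\sqrt{\frac{|\omega|}{4\pi}}\;a(\omega)e^{-i\omega v},\qquad [a_i(\omega),a_j(\omega')^\dagger]=\mathrm{sgn}(\omega)\,\delta_{ij}\,\delta(\omega-\omega')$$

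with $a_i(-\omega)=a_i(\omega)^\dagger$. Functions of $\omega$ act on such columns as filters, and functions of $v$ act by multiplication. For a real symmetric operator $M$ we write

$$Q(M)=\int dv\,:\!\varphi'^{\,T}M\varphi'\!:$$

The incoming momentum is $Q(\eta)$, with $\eta=\mathrm{diag}(1,-1)$.

The force on a mirror at rest is a quadratic form of filtered fields,

$$F(v)=\;:\!(C\varphi')^T\Lambda\,(C\varphi')\!:(v),\qquad G(\omega,\omega')=C(\omega)^\dagger\Lambda\,C(\omega') \tag{4a}$$

where $C(\omega)$ is a matrix with two columns and $\Lambda$ is constant, real and symmetric. For the point mirrors of [1,2], $F$ is the difference of the incoming and outgoing momentum fluxes. Then $C$ stacks the identity and the unitary scattering matrix $S$, $\Lambda=\mathrm{diag}(\eta,-\eta)$, and

$$G(\omega,\omega')=\eta-S(\omega)^\dagger\eta S(\omega'),\qquad S=\begin{pmatrix}s&r\\ r&s\end{pmatrix} \tag{4b}$$

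A mirror of finite thickness is described in Appendix C. We use only four properties.

- **(5a) Regularity.** $C$ is continuously differentiable, $C(-\omega)=C(\omega)^*$, and both $C$ and $\omega\,dC/d\omega$ are bounded.
- **(5b) Elastic scattering.** The matrix $\eta_0(\omega)=\eta-G(\omega,\omega)$, which equals $S^\dagger\eta S$, obeys $\eta_0^2=1$.
- **(5c) Parity.** Exchanging the two field components changes $G$ into $-G$.
- **(5d) Transparency.** $\int_0^\infty\!\int_0^\infty d\omega\,d\omega'\,\omega\omega'\,|G(\omega,-\omega')|^2(1+\omega+\omega')^{-4}$ is finite.

The last condition expresses that the mean square displacement is finite. All four hold for the Lorentzian mirror of [1], $r=-1/(1-i\omega/\Omega)$ and $s=1+r$.

The matrix $\eta_0(0)$ is real and symmetric, anticommutes with the exchange of components, and has square $1$. It is therefore $\pm\eta$, so that

$$G(0,0)=2\Gamma_0\,\eta,\qquad \Gamma_0=0\ \text{ or }\ 1 \tag{6}$$

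The field loses the momentum which it gives to the mirror. Its momentum at time $\tau$ is thus

$$P(\tau)=Q(\eta)-\int_{-\infty}^{\tau}F(v)\,dv=Q(\eta_0)+\int_\tau^{\infty}F(v)\,dv \tag{7}$$

## Displacement of a heavy mirror

The total momentum is conserved. We take it to be zero, which removes the ballistic motion, as in (1). The mirror then has momentum $-P$. In the frame attached to it [9], the Hamiltonian and the displacement are

$$H_m=H_0+\sqrt{m^2+P^2}-m \tag{8a}$$

$$q(t)-q(0)=-\int_0^t d\tau\;e^{iH_m\tau}\frac{P}{\sqrt{m^2+P^2}}\,e^{-iH_m\tau} \tag{8b}$$

Here $P=P(0)$, and $H_0$ is the energy of the field scattered by a mirror at rest. Mean values are taken in the ground state $|0\rangle$ of $H_0$. At leading order in $1/m$, the product $m(q(t)-q(0))$ reduces to

$$X_t=-\int_0^tP(\tau)\,d\tau \tag{9}$$

Results (2) and (3) concern the spectral measure of this operator in $|0\rangle$.

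For a smooth mirror, meaning one for which $C(\omega)$ decreases faster than any power, Appendix C proves that

$$\Big|\big\langle e^{i\lambda m(q(t)-q(0))}\big\rangle-\big\langle e^{i\lambda X_t}\big\rangle\Big|\lesssim|\lambda|\,\frac{t^2}{m}\,e^{\kappa|\lambda|\sqrt{\ln t}},\qquad 2\le t\le\sqrt m \tag{10}$$

with a constant $\kappa$. Hence (2) also holds for the exact displacement (8b), recoil included, when $t$ and $m$ tend to infinity with $t\le m^{1/2-\epsilon}$, for any $\epsilon>0$.

Only the pair creation term of $X_t$ acts on the vacuum. Its norm gives

$$\langle X_t^2\rangle=\frac1{4\pi^2}\int_0^\infty\!\!\int_0^\infty d\omega\,d\omega'\,\omega\omega'\,|G(\omega,-\omega')|^2\,\frac{1-\cos(\omega+\omega')t}{(\omega+\omega')^4} \tag{11}$$

By (6), this equals $(\Gamma_0/3\pi^2)\ln t+O(1)$ at long times, in agreement with (1).

## Characteristic function of the displacement

We now measure $v$ in units of $t$, so that $C$, $G$ and $\eta_0$ are evaluated at $\omega/t$. The bounds (5a) are invariant under this rescaling, which is why our estimates will be uniform in $t$. Equations (7) and (9) give $X_t=-Q(M)$ with

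$$M=\eta_0+C^\dagger\Lambda\,g\,C,\qquad g(v)=\min(\max(v,0),1) \tag{12a}$$

The commutator $[a,Q(M)]$ equals $\mathcal Aa$, where

$$\mathcal A=\mathrm{sgn}(\omega)\,|\omega|^{1/2}M\,|\omega|^{1/2} \tag{12b}$$

Appendix A shows that $\mathcal A$ is the sum of a self-adjoint operator on $L^2(\mathbb R;\mathbb C^2)$ and of a uniformly bounded one. It generates a group of Bogoliubov transformations $U(\lambda)=e^{i\lambda\mathcal A}$, with $\|U(\lambda)\|\le e^{\kappa|\lambda|}$.

We use the following theorem [10, Section 3]. A normally ordered quadratic operator, with a self-adjoint one-particle part and a Hilbert–Schmidt pair term, is essentially self-adjoint. Its exponential implements $U$ and has a vacuum expectation of modulus $\det(1+\beta\beta^\dagger)^{-1/4}$, where $\beta$ is the block of $U$ taking negative to positive frequencies. The pair term is Hilbert–Schmidt here because of (5d).

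Parity leaves the vacuum invariant and reverses $X_t$. The function $\Phi_t(\lambda)=\langle e^{i\lambda X_t}\rangle$ is therefore real and even. It is continuous and never vanishes, so it equals its modulus.

If $\beta$ has singular values $\sinh\rho_n$, the operator $T=U^\dagger U$ has eigenvalues $e^{\pm2\rho_n}$. We obtain, at all times,

$$\Phi_t(\lambda)=\det(1+\beta\beta^\dagger)^{-1/4}=\det\Big(1+\frac{(T-1)^2}{4T}\Big)^{-1/8} \tag{13a}$$

Since $\|T-1\|=O(\lambda)$ for small $\lambda$, it follows that

$$\ln\Phi_t(\lambda)=-\frac1{32}\,\|T-1\|_2^2\,\big(1+O(\lambda)\big) \tag{13b}$$

From now on $\lambda>0$. Define $\mathcal U(\mu)K=U(\mu)^\dagger K\,U(\mu)$ for any kernel $K$. Differentiating $T$ gives

$$T-1=\int_0^\lambda\mathcal U(\mu)W\,d\mu,\qquad W=i(\mathcal A-\mathcal A^\dagger) \tag{14a}$$

Away from the diagonal, $g$ has the frequency kernel $(e^{ik}-1)/2\pi k^2$, with $k=\omega-\omega'$. Consequently

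$$W=(e^{ik}-1)D,\qquad D(\omega,\omega')=\frac{i\,\mathrm{sgn}(\omega)\sqrt{|\omega\omega'|}}{\pi k^2}\,G\;\theta(-\omega\omega') \tag{14b}$$

where $\theta$ is the step function. On the support of $D$, $|k|=|\omega|+|\omega'|$ is the energy of a pair of quanta. The two terms of $W$ come from the two corners of $g$, at $v=1$ and $v=0$.

## Averaging of high frequency pairs

Every octave of pair energies between $1/t$ and the cutoff contributes equally to the variance (11). We show that the high octaves contribute very little to the characteristic function.

Let $\chi_0(k)$ be smooth and even, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Put $\chi_j(k)=\chi_0(2^{-j}k)-\chi_0(2^{1-j}k)$ for $j\ge1$, and write

$$W=W_0+\sum_{j\ge1}\big(D_j^1-D_j^0\big),\qquad W_0=\chi_0W,\quad D_j^a=e^{iak}\chi_jD \tag{15}$$

The kernel $D_j^a$ is of size at most $2^{-j}$ and is supported in $|\omega|,|\omega'|\le2^{j+1}$. All the pieces in (15) have uniformly bounded Hilbert–Schmidt norms. In this section the constants are also independent of $j$, and $\lambda$ stays in a bounded interval.

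Near the corner $v=a$, the operator $M$ is close to $\eta_a$, where $\eta_1=\eta$. We therefore compare $\mathcal U$ with the free transport

$$\mathcal U_a(\mu)K=e^{-i\mu\omega\eta_a}K\,e^{i\mu\omega\eta_a}$$

The kernel $K(\mu)=\mathcal U_a(\mu)D_j^a$ is Hermitian and vanishes on the axes. By (5a) it obeys

$$\|\omega\partial_\omega(e^{-ia\omega}K(\mu))\|_2\lesssim1+2^j\mu$$

On this kernel, the generators of $\mathcal U$ and $\mathcal U_a$ differ by $-i(\mathcal A^\dagger-\omega\eta_a)K(\mu)$ plus its adjoint. Inequality (A2) bounds this difference by a multiple of $1+2^j\mu$. Duhamel's formula then gives

$$\|\mathcal U(\mu)D_j^a-\mathcal U_a(\mu)D_j^a\|_2\lesssim\mu+2^j\mu^2,\qquad 0\le\mu\le1 \tag{16}$$

Introduce the projectors $\Pi^a_\varepsilon(\omega)=(1+\varepsilon\eta_a(\omega))/2$, with $\varepsilon=\pm1$. Free transport multiplies the component $\Pi^a_\varepsilon D_j^a\Pi^a_{\varepsilon'}$ by $e^{-i\mu y}$, where $y=\varepsilon\omega-\varepsilon'\omega'$ is the momentum of the pair. By Plancherel's identity, $|\int_0^\delta e^{-i\mu y}d\mu|^2$ has integral $2\pi\delta$ over $\omega$. The size and support of the kernel then give

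$$\Big\|\int_0^\delta\mathcal U_a(\mu)D_j^a\,d\mu\Big\|_2\lesssim\delta\,(2^j\delta)^{-1/2} \tag{17}$$

If $\lambda\ge2^{-3j/5}$, cut $[0,\lambda]$ into equal intervals whose length $\delta$ lies between $\frac12 2^{-3j/5}$ and $2^{-3j/5}$. The group property brings each interval back to the first one, where (16) and (17) apply. Hence

$$\Big\|\int_0^\lambda\mathcal U(\mu)D_j^a\,d\mu\Big\|_2\lesssim\lambda\Big((2^j\delta)^{-1/2}+\delta+2^j\delta^2\Big)\lesssim\lambda\,2^{-j/5} \tag{18}$$

This bound is summable over $j$, uniformly in $t$. For small $\lambda$, the octaves to which it does not apply number $O(\ln(1/\lambda))$, and each contributes $O(\lambda)$. In particular,

$$\|T-1\|_2\lesssim\lambda\ln(1/\lambda),\qquad 0<\lambda\le1/4 \tag{19}$$

## Limit law at long times

When $t\to\infty$, $C(\omega/t)$ tends to $C(0)$. Each piece in (15) then converges in Hilbert–Schmidt norm, by dominated convergence. The groups $U$ and $U^\dagger$ converge strongly (Appendix A), so the contribution of each piece to (14a) converges in the same norm.

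Estimate (18) allows the limit to be taken under the sum over $j$. Thus $T-1$ converges in Hilbert–Schmidt norm, and (13a) converges to the same determinant built on the limiting group. By (13b) and (19), the limit $\Phi_\infty$ is continuous at $\lambda=0$. Lévy's continuity theorem shows that $X_t$ converges in distribution.

If $\Gamma_0=0$, the limit of $M$ is $\eta$. Then $\beta=0$ and $X_t$ tends to zero in probability.

If $\Gamma_0=1$, the limit of $M$ is $(2g-1)\eta$. In terms of the field, the group generated by (12b) solves

$$\partial_\lambda\varphi=-(2g(v)-1)\,\eta\,\partial_v\varphi$$

With $w=2v-1$, the characteristics obey $dw/d\lambda=\pm2\min(\max(w,-1),1)$. Their flow is the map (2b) with $\sigma=2\lambda$, or its inverse. One component of the field is thus composed with $h=h_{2\lambda}$ and the other with $h^{-1}$.

The norm of $a$ in $L^2$ is proportional to the norm of $\varphi$ in $\dot H^{1/2}$. Let $\beta_h$ be the block of $\varphi\mapsto\varphi\circ h$ which takes negative to positive frequencies in this space. Inverse Bogoliubov transformations have the same $\rho_n$, so that

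$$\Phi_\infty(\lambda)=\det\big(1+\beta_h\beta_h^\dagger\big)^{-1/2} \tag{20}$$

No property of the mirror remains in this expression.

The Loewner energy [11], or universal Liouville action [12], measures how far the curve welded by $h$ is from a circle. We need only one fact, which follows from the work of Takhtajan and Teo [12] and is stated in [13]. If $h$ is a quasisymmetric homeomorphism and $\beta_h$ is Hilbert–Schmidt, then

$$I^L(h)=12\ln\det(1+\beta_h\beta_h^\dagger)$$

The statement passes from the circle to the line by a Möbius map. Our $h$ is bi-Lipschitz, hence quasisymmetric, and (20) becomes (2).

The limit law has a real-analytic density. To see this, use the equivalent norm

$$[f]^2=\iint\frac{|f(w)-f(w')|^2}{(w-w')^2}\,dw\,dw'\le2\pi\|f\|\,\|f'\|$$

Let $\xi$ be a combination of the first $n$ Dirichlet modes of $(-\sigma,0)$, extended by zero. Put $f(w)=\mathrm{sgn}(w)\,\xi(|w|-1-\sigma)$. Then $[f]^2\le4\pi^2(n/\sigma)\|\xi\|^2$.

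On the other hand, $f\circ h_\sigma=\mathrm{sgn}(w)\,\xi(\ln|w|)$. Keeping only points of opposite signs in its norm, we get

$$[f\circ h_\sigma]^2\ge2\iint\frac{|\xi(z)+\xi(z')|^2}{4\cosh^2\frac{z-z'}2}\,dz\,dz'\ge4\|\xi\|^2$$

because the kernel has integral $1$ and a positive Fourier transform. The squared norm is at least doubled when $n\le\sigma/2\pi^2$. By the min–max principle, $T$ has at least $\lfloor\lambda/\pi^2\rfloor$ eigenvalues not smaller than $2$. Each contributes a factor of at least $9/8$ to the last determinant in (13a). Hence $\Phi_\infty$ decreases exponentially, and its Fourier transform is analytic in a strip.

## Large displacements and logarithmic diffusion

Large displacements are governed by small $\lambda$. Appendix B deduces from (16)–(18) that, for all real $\lambda$ and uniformly in $t$,

$$1-\Phi_t(\lambda)=\int(1-\cos\lambda y)\,d\nu_t(y)+b_t\lambda^2+O(|\lambda|^{9/4}) \tag{21}$$

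The number $b_t$ is bounded. The positive measure $\nu_t$ is supported in $|y|\ge2$ and has a density $\lesssim|y|^{-3}$. For $x\ge2$ it obeys $\nu_t(|y|>x)=\Theta(x/t)/x^2$. With $G$ and $\Pi$ written in the original frequency units,

$$\Theta(u)=\frac1{8\pi^2}\sum_{a,\varepsilon,\varepsilon'}\ \iint\limits_{\substack{\omega,\omega'>0\\|\varepsilon\omega+\varepsilon'\omega'|>1}}\!\!d\omega\,d\omega'\,\frac{\omega\omega'\,\big|\Pi^a_\varepsilon(u\omega)\,G(u\omega,-u\omega')\,\Pi^a_{\varepsilon'}(-u\omega')\big|^2}{(\omega+\omega')^4\,(\varepsilon\omega+\varepsilon'\omega')^2} \tag{22}$$

This function is bounded and continuous. At $u=0$, only the four terms with $\varepsilon=\varepsilon'$ remain, and each integral equals $\Gamma_0/3$. This gives $\Theta(0)=\Gamma_0/6\pi^2$.

For a point mirror, (4b) turns (22) into

$$\Theta(u)=\frac1{2\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{\omega\omega'\,d\omega\,d\omega'}{(\omega+\omega')^4}\left[\frac{|1-ss'+rr'|^2}{(\omega+\omega')^2}\,\theta(\omega+\omega'-1)+\frac{|sr'-rs'|^2}{(\omega-\omega')^2}\,\theta(|\omega-\omega'|-1)\right] \tag{23}$$

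where $r,s$ are taken at $u\omega$ and $r',s'$ at $u\omega'$. The two terms describe pairs travelling in the same direction and in opposite directions.

To derive (3), take a smooth even function $f$ which vanishes near $0$ and equals $1$ near infinity. It can be written

$$f(y)=\int p(\lambda)(1-\cos\lambda y)\,d\lambda$$

with $p$ rapidly decreasing and $\int\lambda^2p\,d\lambda=f''(0)=0$. We insert (21) at $\lambda/x$. The term $b_t$ drops out, leaving

$$\langle f(X_t/x)\rangle=\int f(y/x)\,d\nu_t(y)+O(x^{-9/4})$$

Now enclose the indicator of $|y|>1$ between two such functions, which agree with it outside $1-\epsilon<|y|<1+\epsilon$. The density bound on $\nu_t$ makes the resulting error $O(\epsilon/x^2)$. Letting $x\to\infty$ and then $\epsilon\to0$ proves (3), for the limit law as well.

The tail is thus uniformly bounded by a multiple of $x^{-2}$, which makes $|X_t|^n$ uniformly integrable for every real $0<n<2$. For $n>2$, we apply (3) at $x=ut$ with $u$ small and fixed. When $\Gamma_0=1$, the moments at long times fall into three regimes:

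$$\langle|X_t|^n\rangle\ \begin{cases}\text{converges to a finite universal value} & 0<n<2\\ =\dfrac{1}{3\pi^2}\ln t+O(1) & n=2\\ \gtrsim t^{\,n-2} & n>2\end{cases} \tag{24}$$

Displacements smaller than $x$ contribute only $O(\ln x)$ to the variance. Choosing $x=\ln t$ shows that the whole leading term of (1) is carried by events whose probability tends to zero.

## Comparison with the Langevin solution

In the Langevin description, the force is evaluated on a mirror at a fixed position. At leading order in $1/m$, a mirror initially at rest is then displaced by $Y_t/m$, where

$$Y_t=\int_0^td\tau\int_{-\infty}^\tau F(v)\,dv=X_t+t\,Q(\eta) \tag{25}$$

The last term annihilates the vacuum, so $X_t$ and $Y_t$ have the same variance. It does not commute with $X_t$, however, and the two laws differ. For $\Gamma_0=1$ we shall see that

$$\frac{Y_t}{\sqrt{\ln t}}\ \longrightarrow\ \text{a centred Gaussian variable of variance }\frac1{6\pi^2} \tag{26}$$

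Equations (13)–(15) and Appendix A apply with $M$ replaced by $\eta-M$ and $W$ by $-W$. The matrices at the two corners become $\eta-\eta_0$ and $0$. Fix $\ell>0$ and put $\lambda=\ell/\sqrt{\ln t}$.

Choose $j_*$ so that $2^{j_*}$ is comparable to a small fixed multiple of $t$. Since $\eta-\eta_0$ is close to $2\eta$ for $|\omega|\le2^{j_*+1}$, the eigenvalues of $\omega(\eta-\eta_0)$ then have derivatives of modulus at least $1$ in this range. There are three contributions to $T-1$.

1. The piece $W_0$ and the octaves $j>j_*$ have a bounded total norm, by (5d). They contribute $O(\lambda)$.
2. For the pieces $D_j^0$ with $j\le j_*$, estimates (16)–(18) remain valid, Plancherel's identity being used after a change of variable. They contribute $O(\lambda\ln(1/\lambda))$.
3. The kernel $K=\sum_{j\le j_*}D_j^1$ obeys $\|K\|_2^2=(8/3\pi^2)\ln t+O(1)$. It is not transported, since (A2) gives $\|\mathcal A^\dagger K\|_2\lesssim\sqrt{\ln t}$. It contributes $-\lambda K+O(\lambda^2\sqrt{\ln t})$.

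Therefore $\|T-1\|_2^2\to8\ell^2/3\pi^2$. By (13b), the characteristic function tends to $\exp(-\ell^2/12\pi^2)$, which proves (26).

The Langevin solution thus spreads without bound, whereas the displacement required by momentum conservation does not. Two-point functions cannot detect the difference.

## Discussion

The logarithmic law (1) is correct as a statement about the variance, but it does not describe a spreading of the distribution. The typical displacement of a heavy mirror remains of the order of its Compton wavelength. Its law tends to the universal form (2), which has an analytic density and an infinite variance.

The tail has a simple interpretation. A virtual pair of momentum $p$ corresponds to a recoil velocity $p/m$, and hence to a displacement $pt/m$. For $pt\gg1$, an octave of such pairs has a probability of order $(pt)^{-2}$. All octaves then contribute equally to the variance, while only the lowest ones shape the centre of the law. A stationary law also coexists with a growing variance in classical diffusion in a logarithmic potential [14].

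These results have definite limits. They concern a free mirror in two-dimensional spacetime at zero temperature. They give the law of the operator $q(t)-q(0)$, which is not the statistics of two successive position measurements.

Equations (2) and (3) hold at leading order in $1/m$. The finite-mass estimate (10) is proved only for smooth mirrors, and for point mirrors we have taken (9) as the definition of the leading order. We have not treated the limit $t\to\infty$ at a fixed finite mass.

## Appendix A: Properties of the generator

The operator $M$ is bounded and self-adjoint. Since $\omega=i\partial_v$, the commutator $[\omega,M]=iC^\dagger\Lambda g'C$ is also bounded. On the domain of $\omega$, write

$$\mathcal A=\mathcal A_s+R,\qquad\mathcal A_s=\tfrac12(\omega M+M\omega)=M\omega+\tfrac12[\omega,M] \tag{A1}$$

**The symmetric part.** Put $z_n=(1+i\omega/n)^{-1}$. The identity $[M,z_n]=(i/n)\,z_n[\omega,M]z_n$ shows that $[\mathcal A_s,z_n]$ is uniformly bounded and tends strongly to zero. For $\psi$ in the domain of $\mathcal A_s^\dagger$, we therefore have $z_n\psi\to\psi$ and $\mathcal A_sz_n\psi\to\mathcal A_s^\dagger\psi$. Thus $\mathcal A_s$ is essentially self-adjoint.

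**The remainder.** The kernel of $R$ is

$$\Big(\mathrm{sgn}(\omega)\sqrt{|\omega\omega'|}-\frac{\omega+\omega'}2\Big)\,G\,\frac{e^{ik}-1}{2\pi k^2}$$

For frequencies of the same sign, the first factor has modulus $\frac12(\sqrt{|\omega|}-\sqrt{|\omega'|})^2$ and removes the singularity on the diagonal. For opposite signs, its modulus is at most $|k|$. In both cases the kernel is $\lesssim(|\omega|+|\omega'|)^{-1}$, and Hilbert's inequality bounds $R$ uniformly.

It follows that $\mathcal A$ generates a group with $\|U(\lambda)\|\le e^{\|R\||\lambda|}$. The block-diagonal part of $\mathcal A$ is a bounded symmetric perturbation of $\mathcal A_s$. Its positive-frequency block is therefore essentially self-adjoint, as required for (13a).

**Convergence.** When $t\to\infty$, the operators $M$, $[\omega,M]$ and $R$ converge strongly, the last one by dominated convergence. So $\mathcal A$ converges on the domain of $\omega$, which is a core for the limit. The Trotter–Kato theorem [15] gives the strong convergence of $U(\mu)$, uniformly for bounded $\mu$. The same holds for $U(\mu)^\dagger=\mathrm{sgn}(\omega)\,U(-\mu)\,\mathrm{sgn}(\omega)$.

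Smooth compactly supported fields $\varphi$ also form a core for the limit. On them, its generator agrees with that of the composition group used in (20), so the two groups coincide.

**Behaviour near a corner.** For $a=0,1$, we have $M-\eta_a=C^\dagger\Lambda(g-a)C$ and $|g(v)-a|\le|v-a|$. Multiplication by $v-a$ acts as $-ie^{ia\omega}\partial_\omega e^{-ia\omega}$. Using (A1) and (5a), we obtain

$$\|(\mathcal A^\dagger-\omega\eta_a)\psi\|\lesssim\|\psi\|+\|(v-a)C\omega\psi\|\lesssim\|\psi\|+\|\omega\partial_\omega(e^{-ia\omega}\psi)\| \tag{A2}$$

This extends to Hilbert–Schmidt kernels, column by column.

## Appendix B: Expansion of the characteristic function

Let $0<\lambda\le1/4$, and put $D^a=\sum_jD_j^a$ and $E_a=\int_0^\lambda\mathcal U_a(\mu)D^a\,d\mu$.

For $2^j\le\lambda^{-5/3}$, (16) shows that replacing $\mathcal U$ by $\mathcal U_a$ in (14a) costs $O(\lambda^2+2^j\lambda^3)$. For larger $j$, both integrals are $O(\lambda2^{-j/5})$, by (17) and (18). The kernel $W_0$ has bounded frequency support, so $\|\mathcal U(\mu)W_0-W_0\|_2\lesssim\mu$. Summing these errors gives

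$$T-1=\lambda W_0+E_1-E_0+O(\lambda^{4/3})$$

in Hilbert–Schmidt norm. With (13b) and (19), this yields

$$1-\Phi_t(\lambda)=\frac1{32}\|\lambda W_0+E_1-E_0\|_2^2+O(\lambda^{9/4}) \tag{B1}$$

**Terms containing $W_0$.** They involve only $|k|\le2$, where $E_a=\lambda D^a+O(\lambda^2)$. They give a bounded multiple of $\lambda^2$, up to $O(\lambda^3)$.

**Interference of the two corners.** The scalar product of $E_1$ and $E_0$ is the integral over $0\le\mu,\mu'\le\lambda$ of the scalar product of $\mathcal U_1(\mu)D^1$ and $\mathcal U_0(\mu')D^0$. Insert the projectors $\Pi$ and integrate along rays in the $(\omega,\omega')$ plane. This produces finitely many averages over rays of integrals

$$\int_1^\infty e^{i\gamma k}B(k)\,dk,\qquad |B|+|kB'|\lesssim\frac1k,\qquad \big||\gamma|-1\big|\le\mu+\mu'\le\tfrac12$$

An integration by parts bounds the part $k>L$ by $O(1/L)$. The part $k<L$ differs by $O(\lambda L)$ from its value at $\mu=\mu'=0$. With $L=\lambda^{-1/2}$, the interference term is a bounded multiple of $\lambda^2$, up to $O(\lambda^{5/2})$.

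**Diagonal terms.** These are exactly

$$\frac1{32}\sum_a\|E_a\|_2^2=\frac1{16}\sum_{a,\varepsilon,\varepsilon'}\iint d\omega\,d\omega'\,\big|\Pi^a_\varepsilon D^0\,\Pi^a_{\varepsilon'}\big|^2\,\frac{1-\cos\lambda y}{y^2},\qquad y=\varepsilon\omega-\varepsilon'\omega'$$

We have $|D^0|^2\lesssim k^{-2}$ and $|k|\ge\max(1,|y|)$ on its support. The weight $|\Pi D^0\Pi|^2d\omega\,d\omega'$ therefore has a density $\lesssim1/\max(1,|y|)$ in the variable $y$.

The region $|y|\le2$ gives a bounded multiple of $\lambda^2$, up to $O(\lambda^4)$. The region $|y|>2$, where $D^0=D$, defines the measure $\nu_t$ in (21). Its two frequency quadrants contribute equally, and rescaling the frequencies by $x$ gives (22).

This proves (21) for $|\lambda|\le1/4$. For larger $|\lambda|$ it holds trivially, since all its terms are $O(\lambda^2)$.

## Appendix C: Corrections due to a finite mass

**An example.** A smooth mirror is obtained from the interaction energy $\Omega\big(\int\rho(x-q)\phi(x)\,dx\big)^2$, where $\phi$ is the full field and $\rho$ a normalized Gaussian. Solving the field equation at $q=0$ shows that $F$ is the product of the filtered fields

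$$\frac{2\Omega\hat\rho}{z}(\varphi_1'+\varphi_2')\quad\text{and}\quad\hat\rho\,(\varphi_1'-\varphi_2'),\qquad z(\omega)=-i\omega+\Omega\iint\rho(x)\rho(x')e^{i\omega|x-x'|}dx\,dx'$$

Since $\mathrm{Re}\,z=\Omega\hat\rho^2>0$, the even wave is scattered with amplitude $-z^*/z$, while the odd wave is free. Properties (5) hold with $\Gamma_0=1$. The limit $\rho\to\delta$ is the Lorentzian mirror.

**Commutator bounds.** Consider any smooth mirror, in the original units. Let $N$ be the number of quanta, $\mathcal N=1+N+H_0$, and $\mathcal D$ the intersection of the domains of all powers of $\mathcal N$.

In (7), $Q(\eta_0)$ commutes with $\mathcal N$ and is bounded by it. The remaining part of $P$ has a bounded one-particle operator and a Hilbert–Schmidt pair kernel, so it is also bounded by $\mathcal N$.

Commutators with $H_0$ multiply its kernel by powers of $\omega-\omega'$ and give square-integrable kernels. Commutators with $N$ retain only the pair terms. All iterated commutators of $P$ with $\mathcal N$ are thus bounded by $\mathcal N$, and

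$$\|\mathcal N^nP\psi\|\lesssim\|\mathcal N^{n+1}\psi\| \tag{C1}$$

By Nelson's commutator theorem [16], $P$ is essentially self-adjoint on $\mathcal D$. We define $H_m$ as the Friedrichs extension of (8a) from $\mathcal D$.

The commutator $[H_0,X_t]$ is proportional to $P(t)-P(0)$. By (11), the pair term of $X_t$ has norm $\lesssim\sqrt{\ln t}$. Every iterated commutator of $X_t$ with $\mathcal N$ is therefore bounded by a multiple of $\sqrt{\ln t}\,\mathcal N$.

For $\mathcal N_\epsilon=\mathcal N/(1+\epsilon\mathcal N)$, expanding in these commutators gives $\|[\mathcal N_\epsilon^n,X_t]\,\mathcal N_\epsilon^{-n}\|\lesssim\sqrt{\ln t}$, uniformly in $\epsilon$. Gronwall's lemma and the limit $\epsilon\to0$ show that $e^{i\lambda X_t}|0\rangle$ lies in $\mathcal D$, with

$$\|\mathcal N^8e^{i\lambda X_t}|0\rangle\|\le e^{\kappa|\lambda|\sqrt{\ln t}} \tag{C2}$$

**Comparison of the two evolutions.** Take $\psi\in\mathcal D$ with $\|\mathcal N^8\psi\|=1$, and $0\le\tau\le t\le\sqrt m$. Put $V=P^2/2m$ and define

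$$\psi_0(\tau)=e^{-iH_0\tau}\psi,\qquad\psi_n(\tau)=-i\int_0^\tau e^{-iH_0(\tau-\tau')}V\psi_{n-1}(\tau')\,d\tau',\qquad\tilde\psi=\psi_0+\psi_1+\psi_2$$

By (C1), $\|\mathcal N^{8-2n}\psi_n\|\lesssim(t/m)^n$. The kinetic energy $\mathcal E=\sqrt{m^2+P^2}-m$ obeys $0\le V-\mathcal E\le P^4/8m^3$. Hence

$$(H_m-i\partial_\tau)\tilde\psi=V\psi_2+(\mathcal E-V)\tilde\psi=O(t^2/m^3)$$

and $e^{-iH_m\tau}\psi=\tilde\psi+O(t^3/m^3)$.

The operator $P_m=mP/\sqrt{m^2+P^2}$ has norm at most $m$, and $|P_m-P|\le|P|^3/2m^2$. Therefore

$$\|P_me^{-iH_m\tau}\psi-P\psi_0(\tau)\|\lesssim\frac{t^3}{m^2}+\frac tm\lesssim\frac tm$$

A further use of Duhamel's formula gives $\|(e^{iH_m\tau}-e^{iH_0\tau})P\psi_0(\tau)\|\lesssim t/m$. Integrating over $\tau$, we obtain for all $\psi\in\mathcal D$

$$\big\|\big(m(q(t)-q(0))-X_t\big)\psi\big\|\lesssim\frac{t^2}m\,\|\mathcal N^8\psi\| \tag{C3}$$

The operator (8b) is bounded and self-adjoint. The left side of (10) is therefore at most the integral, over $\mu$ between $0$ and $\lambda$, of the left side of (C3) with $\psi=e^{i\mu X_t}|0\rangle$. Estimate (C2) then gives (10).
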